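\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\ol}{\overline}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\MaxSpec}{MaxSpec}
\DeclareMathOperator{\Hom}{Hom}
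\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\title[Grothendieck rings of towers in arbitrary dimension]{Grothendieck rings of towers of twisted generalized Weyl algebras in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartwig and Rosso used the tensor product over the base ring $R$ to multiply weight modules over a tower of twisted generalized Weyl algebras, and computed the resulting Grothendieck ring for $R=\C[z]$ in ranks $1$ and $2$. We consider every rank and every affine domain $R$ over an algebraically closed field. In dimension two or more the ring can fail to exist. We show that it always exists for a class of modules that we call geodesic, and we give its basis and structure constants on every orbit. On generic orbits, under a mild hypothesis on the automorphisms, the full ring exists if and only if all simple modules are geodesic, and this happens if and only if finitely many inequalities between transcendence degrees hold. For polynomial rings with shifts this decides existence, and computes the ring, in all ranks and dimensions and on all orbits.
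\end{abstract}

\maketitle

\section{Introduction}

Twisted generalized Weyl algebras (TGWAs) were defined by Mazorchuk and Turowska \cite{MT}, extending the generalized Weyl algebras of Bavula \cite{Bav}. A TGWA $A(t)$ of rank $n$ is built from a ring $R$, commuting automorphisms $\si_1,\dots,\si_n$ of $R$, and a solution $t\in R^n$ of certain consistency equations. Its weight modules are classified in rank one \cite{DGO}. In higher rank, large classes of simple weight modules are described in \cite{MT,MPT,H06,H18}.

Hartwig and Rosso \cite{HR} observed that the solutions $t$ form a monoid $\Omega$, and proposed to multiply a weight module $M$ for $A(t)$ with a weight module $M'$ for $A(t')$ by letting $A(tt')$ act diagonally on $M\otimes_RM'$. They computed the resulting Grothendieck ring for $R=\C[z]$ with shift automorphisms in ranks $1$ and $2$. In \cite{HR22} they treated finite orbits in rank $1$. Many familiar TGWAs, starting with the higher Weyl algebras, have base rings of larger dimension, and these are the subject of this paper.

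In that setting the existence of the ring is already a problem. The diagonal action is asserted for every domain $R$ in \cite[Thm.~3.3, Lem.~3.8]{HR}, but the proof uses that $A(t)\otimes_RA(t')$ is torsion-free. This holds when one factor is flat, so the computations just mentioned are not affected. For $R=\C[x,y]$, however, we find two simple modules of dimension two whose tensor product is not an $A(tt')$-module. Moreover, no associative graded product extends the tensor products that are defined (Example \ref{ex:fail}).

Our first main result holds for every affine domain, every rank and every orbit. We single out the \emph{geodesic} weight modules. They are closed under tensor products, they act by tensor product on all weight modules, and they include all weight modules when $A(t)$ is flat over $R$ (Theorem \ref{thm:tensor}). We classify the simple ones and find all structure constants of their Grothendieck ring (Theorem \ref{thm:ring}). If the stabilizer of the orbit acts trivially on $R$, there is a similar ring for each place of $R$ centered at a point of the orbit, and every simple weight module lies in one of these rings (Theorem \ref{thm:places}).

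Our second main result, Theorem \ref{thm:main}, says exactly when \emph{all} weight modules on a generic orbit form a Grothendieck ring. To each set of indices $I$ we attach a field $K_I$ of rational functions. Under a mild hypothesis $(*)$, the ring exists if and only if
\[
\trdeg K_I<|I|\qquad\text{whenever }I\ne\emptyset\text{ and }\si_1^{h_1}\cdots\si_n^{h_n}=1\text{ with }h_i>0\text{ for all }i\in I,
\]
and it is then the ring of Theorem \ref{thm:ring}. The theorem applies without further hypotheses to every Zariski dense orbit, and to every orbit of an action by additive or multiplicative shifts. In rank two it shows that the cylinder of \cite[\S5]{HR} is a borderline case: if $\si_1,\si_2\neq1$ satisfy a relation with positive exponents, then on generic orbits the ring exists only in dimension one. On the other hand, for shifts of $\C[z_1,\dots,z_d]$ along vectors that span $\C^d$, the ring exists for all $n$ and $d$, and the multiplication rules of \cite{HR} extend to it (Theorem \ref{thm:poly}).

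Here is the plan of the paper.
\begin{itemize}
\item Section \ref{sec:tgwa} contains the definitions and a description of TGWAs by lattice paths.
\item Section \ref{sec:towers} identifies the Grothendieck groups and introduces geodesic modules.
\item Section \ref{sec:cells} computes their Grothendieck ring and gives the counterexample.
\item Section \ref{sec:generic} proves the existence criterion.
\item Section \ref{sec:shifts} applies it to shift automorphisms.
\end{itemize}

\subsection{Future Directions}
The following questions are not settled here.
\begin{itemize}
\item For general $\si$ we do not decide whether the full ring exists on non-generic orbits, or when $(*)$ fails.
\item Our rings are given by bases and structure constants. We do not look for small sets of generators.
\item Geodesic modules also have a split Grothendieck ring, which we do not compute.
\end{itemize}

\section{Twisted generalized Weyl algebras}\label{sec:tgwa}

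Throughout, $\K$ is an algebraically closed field of any characteristic, $R$ is a finitely generated commutative $\K$-algebra which is a domain, and $F$ is its fraction field. We fix commuting $\K$-automorphisms $\si_1,\dots,\si_n$ of $R$. For $a\in\Z^n=\bigoplus_i\Z\Be_i$ we write $\si^a=\si_1^{a_1}\cdots\si_n^{a_n}$.

\begin{Definition}
Let $\Omega$ be the monoid of all $t\in(R\setminus\{0\})^n$ such that, for distinct indices,
\begin{equation}\label{eq:cons}
\si_j^{-1}(t_i)\,\si_i^{-1}(t_j)=t_it_j,\qquad t_i\,\si_j\si_l(t_i)=\si_j(t_i)\,\si_l(t_i).
\end{equation}
For $t\in\Omega$, let $\tilde A(t)$ be generated by $R$ and $X_1^\pm,\dots,X_n^\pm$ with relations
\[
X_i^\pm r=\si_i^{\pm1}(r)X_i^\pm,\quad X_i^-X_i^+=t_i,\quad X_i^+X_i^-=\si_i(t_i),\quad X_i^+X_j^-=X_j^-X_i^+\quad(r\in R,\ i\ne j).
\]
It is graded by $\deg X_i^\pm=\pm\Be_i$. The TGWA $A(t)$ is its quotient by the graded ideal of $R$-torsion elements.
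\end{Definition}

The parameter called $t_i$ in \cite{HR} is our $\si_i^{1/2}(t_i)$; we do not need square roots of the $\si_i$. Note that $\Omega$ is stable under all $\si^a$.

\begin{Theorem}[\cite{FH}]
For $t\in\Omega$, the canonical map $R\to\tilde A(t)_0$ is an isomorphism.
\end{Theorem}

A \emph{path} in $\Z^n$ consists of a starting point and a sequence of steps $\pm\Be_i$. Its \emph{degree} is the sum of its steps. Paths are composed from right to left, $p^*$ is the reverse of $p$, and $X_p$ is the word in the $X_i^\pm$ given by the steps of $p$. Two paths are \emph{parallel} if they have the same starting point and degree. A path is \emph{monotone} if for no $i$ it uses both $\Be_i$ and $-\Be_i$.

We label the $i$-edge $e=\{a,a+\Be_i\}$ by $t_e=\si^{-a}(t_i)$, and let $t_p$ be the product of the labels along $p$. If $p$ goes from $a$ to $b$, then
\[
\si^b(r)X_p=X_p\si^a(r),\qquad X_{p^*}X_p=\si^a(t_p).
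\]
The next lemma is a form of \cite[Lem.~3.2]{H06}.

\begin{Lemma}\label{lem:straight}
For each path $q$ starting at $a$ there are a monotone parallel path $p$ and edges $e_1,\dots,e_m$, independent of $t$, with $X_q=X_p\si^a(t_{e_1}\cdots t_{e_m})$ in $\tilde A(t)$. There is one $i$-edge in the list for each pair of $i$-steps removed from $q$.
\end{Lemma}
\begin{proof}
If $q$ is not monotone, take a shortest subword of the form $X_i^\mp wX_i^\pm$. Then $w$ is monotone and does not involve $i$, so its positive letters commute with its negative letters. Move the letters of $w$ of sign $\pm$ out to the left and the others out to the right. Replace $X_i^\mp X_i^\pm$ by an element of $R$, and repeat.
\end{proof}

For parallel paths $p,q$ starting at $a$, the lemma gives $X_{p^*}X_q=\si^a(r_{p,q})$, where $r_{p,q}$ is a product of labels. We define the \emph{ratio}
\[
[q:p]=[q:p]_t=r_{p,q}/t_p\in F^\times.
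\]

\begin{Lemma}\label{lem:ratio}
Let $o,p,q$ be parallel paths starting at $a$.
\begin{enumerate}[{\rm (a)}]
\item A sum $\sum_qX_q\si^a(r_q)$ with $r_q\in R$ vanishes in $A(t)$ if and only if $\sum_qr_q[q:p]=0$.
\item $[q:p]_{tt'}=[q:p]_t\,[q:p]_{t'}$.
\item $[q:p][p:o]=[q:o]$, and $[q'q:p'p]=[q':p'][q:p]$ whenever this makes sense.
\item $[q^*:p^*]=[q:p]$ and $[q:p]^2=t_q/t_p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $x$ be the sum in (a) and put $r=\sum r_qr_{p,q}$. In $\tilde A(t)$ we have $X_{p^*}x=\si^a(r)$, and multiplying by $X_p$ gives $x\si^a(t_p)=X_p\si^a(r)$. So $x$ is torsion if and only if $r=0$. Part (b) follows from Lemma \ref{lem:straight}. By (a), the ratio is characterized by $X_q=X_p\si^a([q:p])$ in $A(t)\otimes_RF$, which gives (c). The anti-involution fixing $R$ and exchanging $X_i^+$ with $X_i^-$ gives the first formula of (d). It also gives $r_{p,q}=r_{q,p}$, which is the second formula.
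\end{proof}

For $i\ne j$ put
\[
\kappa_{ij}(a)=\si^{-a}\big(\si_j^{-1}(t_i)/t_i\big)=\si^{-a}\big(t_j/\si_i^{-1}(t_j)\big).
\]
By \eqref{eq:cons} it is fixed by $\si_l$ for $l\ne i,j$, so it depends only on $a_i$ and $a_j$. Let $p_{ij}$ be the path with the same starting point as $p$ that keeps only the $i$-steps and $j$-steps of $p$.

\begin{Lemma}\label{lem:pairs}
For monotone parallel paths $p,q$ of degree $h$ we have
\[
[q:p]=\prod_{i<j,\ h_ih_j>0}[q_{ij}:p_{ij}],
\]
and $[q_{ij}:p_{ij}]$ is a product of elements $\kappa_{ij}(a)^{\pm1}$.
\end{Lemma}
\begin{proof}
We pass from $p$ to $q$ by exchanging adjacent steps. Exchanging an $i$-step with a $j$-step alters only the projection $p_{ij}$. For steps of opposite sign the ratio is $1$. For the paths from $a$ with $X_p=X_j^+X_i^+$ and $X_q=X_i^+X_j^+$ we have $X_{p^*}X_q=t_it_j$ and $X_{p^*}X_p=t_i\si_i^{-1}(t_j)$, so $[q:p]=\kappa_{ij}(a)$. Two negative steps are handled by reversing the paths. Since $\kappa_{ij}(a)$ depends only on $a_i,a_j$, each exchange has the same effect on both sides.
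\end{proof}

\section{Towers of twisted generalized Weyl algebras}\label{sec:towers}

Fix $\Fm\in\MaxSpec(R)$, with orbit $\CO$ and stabilizer $H\subseteq\Z^n$. Put $S=R_\Fm$ and write $\bar r\in\K$ for the residue of $r\in S$. Let $H_0=\{h\mid\si^h=1\}$. We call $\CO$ \emph{principal} if $H=H_0$. Zariski dense orbits are principal.

Let $\tilde\CW(t)$ be the category of $\tilde A(t)$-modules $M=\bigoplus_{a\in\Z^n/H}M_a$ in which each $M_a$ is finite-dimensional and killed by $\si^a(\Fm)$. Let $\CW(t)$ be the full subcategory of $A(t)$-modules. This is the category $A(t)\text{-wmod}_\CO$ of \cite{HR}.

As in \cite[\S2.2]{HR22}, we view such a module as a representation of a quiver $Q$. The vertices of $Q$ are the elements of $\Z^n/H$, and each vertex $a$ has $2n$ outgoing arrows $a\to a\pm\Be_i$. We write $M(p)$ for the action of $X_p$ on the weight space where $p$ starts. Paths in $Q$ are parallel if they have the same starting vertex and the same degree in $\Z^n$. Their labels and ratios are computed by lifting to $\Z^n$. Another lift changes these by an element of $H$, which preserves $S$ and residues. By Lemma \ref{lem:ratio}(a),
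\begin{equation}\label{eq:basic}
M(q)=\ol{[q:p]}\,M(p)\qquad\text{if }M\in\CW(t)\text{ and }[q:p]\in S.
\end{equation}

We have $(M\otimes_RM')_a=M_a\otimes_\K M'_a$. The diagonal action $p\mapsto M(p)\otimes M'(p)$ of \cite{HR} satisfies the defining relations of $\tilde A(tt')$, and it is exact in each variable. Hence
\[
\tilde\scA(\Omega,\CO)=\bigoplus_{t\in\Omega}K_0\big(\tilde\CW(t)\big)
\]
is a commutative ring. Our modules may have infinite length, so its additive structure needs an argument. We call a direct sum of modules, or a formal sum of their classes, \emph{locally finite} if each weight occurs in only finitely many terms.

\begin{Lemma}\label{lem:K0}
Let $\mathcal C\subseteq\tilde\CW(t)$ be a full subcategory closed under subquotients and locally finite direct sums. Then composition multiplicities identify $K_0(\mathcal C)$ with the group of locally finite sums $\sum m_L[L]$, where $m_L\in\Z$ and $L$ runs over the simple objects of $\mathcal C$.
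\end{Lemma}
\begin{proof}
If $L$ is simple and $L_a\ne0$, then $L_a$ is a simple module over the algebra of closed paths at $a$, and it determines $L$. The multiplicity of $L$ in $M$ is that of $L_a$ in $M_a$, and is additive on exact sequences. So it suffices to show that each $M$ has the same class as a semisimple module. We use an Eilenberg swindle.

Enumerate the vertices of $Q$ and put $N_0=M$. Given $N_r\ne0$, let $a$ be the first vertex with $(N_r)_a\neq0$. Among the submodules generated by a nonzero subspace of $(N_r)_a$, choose $N''$ with $\dim N''_a$ minimal. Let $N'$ be the largest submodule of $N''$ with $N'_a=0$. Then $L_r=N''/N'$ is simple, and we put $N_{r+1}=N'\oplus N_r/N''$. Each weight space of $N_r$ eventually vanishes, so $\bigoplus_rN_r$ lies in $\mathcal C$. Summing the three-step filtrations gives
\[
\Big[\bigoplus_{r\ge0}N_r\Big]=\Big[\bigoplus_{r\ge1}N_r\Big]+\Big[\bigoplus_{r\ge0}L_r\Big],
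\]
and therefore $[M]=[\bigoplus_rL_r]$.
\end{proof}

\begin{Definition}
By the lemma, $\scA(\Omega,\CO)=\bigoplus_tK_0(\CW(t))$ is a subgroup of $\tilde\scA(\Omega,\CO)$. We say that \emph{the tower has a Grothendieck ring on $\CO$} if it is a subring. Equivalently, for all simple $M\in\CW(t)$ and $M'\in\CW(t')$, every simple subquotient of $M\otimes_RM'$ is an $A(tt')$-module.
\end{Definition}

If all tensor products are $A(tt')$-modules, the complexification of this ring is the algebra defined in \cite{HR}.

By a \emph{place} we mean a valuation ring of $F$ that dominates $S$ and has residue field $\K$. We will use Chevalley's theorem \cite[Thm.~5.21]{AM}: a homomorphism from a subring of $F$ onto $\K$ extends to the residue map of a valuation ring of $F$. \emph{From now on $V$ denotes either $S$ or, if $\CO$ is principal, a place.} Residues in $V$ are also written with a bar.

\begin{Definition}
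A path $p$ is \emph{$V$-geodesic} for $t$ if $[q:p]\in V$ for all parallel paths $q$. A module $M\in\tilde\CW(t)$ is \emph{$V$-geodesic} if every path $p$ with $M(p)\ne0$ is $V$-geodesic and satisfies
\begin{equation}\label{eq:geo}
M(q)=\ol{[q:p]}\,M(p)\qquad\text{for all $q$ parallel to $p$.}
\end{equation}
These modules form a full subcategory $\CW_V(t)$, and we put $\scA_V(\Omega,\CO)=\bigoplus_tK_0(\CW_V(t))$. For $V=S$ we simply say \emph{geodesic}.
\end{Definition}

By Lemma \ref{lem:ratio}, subpaths of $V$-geodesics are $V$-geodesic, and a path parallel to a $V$-geodesic is $V$-geodesic exactly when the ratio is a unit of $V$. If $V$ is a place with valuation $v$, the $V$-geodesics are the shortest paths for the edge lengths $v(t_e)$. A path with $t_p\in S^\times$ is always geodesic.

\begin{Theorem}\label{thm:tensor}
Let $t,t'\in\Omega$.
\begin{enumerate}[{\rm (a)}]
\item We have $\CW_S(t)\subseteq\CW_V(t)\subseteq\CW(t)$, and $\CW_V(t)$ is closed under subquotients and locally finite direct sums.
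\item $\CW_V(t)\otimes_R\CW_V(t')\subseteq\CW_V(tt')$. So $\scA_V(\Omega,\CO)$ is a ring.
\item $\CW_S(t)\otimes_R\CW(t')\subseteq\CW(tt')$. So $\scA(\Omega,\CO)$ is a module over $\scA_S(\Omega,\CO)$.
\item If $A(t)$ is flat over $R$, then $\CW_S(t)=\CW(t)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) The first inclusion is clear, and the second follows from \eqref{eq:geo} and Lemma \ref{lem:ratio}(a). In a $V$-geodesic module, \eqref{eq:geo} holds for \emph{every} $V$-geodesic $p$: if some parallel $q$ has $M(q)\ne0$, then $[p:q]$ is a unit and so $M(p)\ne0$. Thus $\CW_V(t)$ is defined by linear relations between paths, which gives the closure properties.

(b) This follows from Lemma \ref{lem:ratio}(b).

(c) Let $M\in\CW_S(t)$ and $M'\in\CW(t')$, and let $x=\sum_qX_q\si^a(r_q)$ be a homogeneous torsion element of $\tilde A(tt')$. If all $M(q)$ vanish, then $x$ kills $M_a\otimes M'_a$. Otherwise choose $p$ among these paths with $M(p)\ne0$, and put $s_q=r_q[q:p]_t\in S$. Then $x$ acts on $M_a\otimes M'_a$ as $M(p)\otimes\sum_q\bar s_qM'(q)$. Since $\sum_qs_q[q:p]_{t'}=0$, Lemma \ref{lem:ratio}(a) shows, after clearing denominators, that the second factor is zero.

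(d) The fractional ideal $\sum_qS[q:p]$ is isomorphic to a localization of a graded component of $A(t)$. It is finitely generated by Lemma \ref{lem:straight} and flat, so it is generated by one of the $[q:p]$. Hence every path is parallel to a geodesic, and \eqref{eq:basic} applies.
\end{proof}

\section{General setting (Cells)}\label{sec:cells}

We now compute $\scA_V(\Omega,\CO)$. Describing a simple module by a connected region together with a module over a twisted group algebra is an idea from \cite{MPT,H06,H18}. Here the regions are directed, and they may contain edges with $t_e\in\Fm$.

\subsection{The ring $\scA_V(\Omega,\CO)$}

\begin{Lemma}\label{lem:comm}
Let $p,q$ be closed paths at the same vertex of $Q$. If $\CO$ is principal, then $[pq:qp]=\pm1$. For any $\CO$, if $[pq:qp]\in S$, then $[pq:qp]\in S^\times$.
\end{Lemma}
\begin{proof}
Lifts of $pq$ and $qp$ use the same edges up to translation by $H$, so the first claim follows from Lemma \ref{lem:ratio}(d). For $0\ne r\in S$ put $\delta(r)=\sum_P\operatorname{length}(S_P/rS_P)$, summed over the height one primes of $S$. This extends to an $H$-invariant homomorphism $F^\times\to\Z$ \cite[\S A.3]{Ful}. It is positive on nonunits of $S$ by the principal ideal theorem. Lemma \ref{lem:ratio}(d) gives $\delta([pq:qp])=0$.
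\end{proof}

\begin{Lemma}\label{lem:rank}
Let $M$ be a simple object of $\CW_V(t)$, or of $\CW(t)$ with $\CO$ principal. Then each arrow acts on $M$ as zero or as an isomorphism. The support of $M$, with the arrows that do not act as zero, is a strongly connected subquiver $E(M)$ of $Q$.
\end{Lemma}
\begin{proof}
Strong connectivity follows from simplicity. For closed paths at $a$, Lemma \ref{lem:comm} and \eqref{eq:basic} or \eqref{eq:geo} give $M(pq)\in\K^\times M(qp)$. So $\ker M(p)$ is stable under all closed paths at $a$, and $M(p)$ is zero or invertible. If an arrow $e\colon a\to b$ has $M(e)\ne0$, simplicity gives a path $w\colon b\to a$ with $M(we)\ne0$. Then $M(we)$ is invertible. Hence $M(ew)$ is nonzero, and so it is invertible too. Thus $M(e)$ is an isomorphism.
\end{proof}

\begin{Definition}
A \emph{$V$-cell} of $t$ is a nonempty strongly connected subquiver $E\subseteq Q$ such that every path in $E$ is $V$-geodesic, and every $V$-geodesic parallel to a path in $E$ lies in $E$. A \emph{local system} on $E$ is a representation $\rho$ of $E$ by isomorphisms of finite-dimensional spaces, with $\rho(q)=\ol{[q:p]}\rho(p)$ for parallel paths in $E$.
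\end{Definition}

For vertices $a,b$ of a cell $E$, let $E(a,b)$ be the span of the paths in $E$ from $a$ to $b$, modulo the relations $q=\ol{[q:p]}\,p$. By Lemma \ref{lem:ratio}(c), composition is well defined and each class of parallel paths spans a line. In particular, closed paths in $E(a,a)$ commute up to nonzero scalars. Inverting them gives a twisted group algebra $T_E$ of the group $L_E\subseteq H$ generated by their degrees.

Let $\beta_E\colon L_E\times L_E\to\K^\times$ be the commutator pairing of $T_E$, so that $\beta_E(\deg p,\deg q)=\ol{[pq:qp]}$. Let $Z_E$ be its radical. The center of $T_E$ is the sum of the components with degree in $Z_E$. Conjugation by a path identifies the algebras at different base vertices, canonically on their centers. If $Z_E$ has finite index in $L_E$, we put $d_E=[L_E:Z_E]^{1/2}$.

\begin{Theorem}\label{thm:ring}
Let $R$, $n$ and $\CO$ be arbitrary.
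\begin{enumerate}[{\rm (a)}]
\item The simple objects $M^t_{E,\xi}$ of $\CW_V(t)$ are parametrized by the $V$-cells $E$ of $t$ with $[L_E:Z_E]<\infty$ and the characters $\xi$ of the center of $T_E$. The module $M^t_{E,\xi}$ is supported on $E$, and its nonzero weight spaces have dimension $d_E$. The degree $t$ part of $\scA_V(\Omega,\CO)$ consists of the locally finite sums of their classes.
\item The multiplication is
\begin{equation}\label{eq:product}
[M^t_{E,\xi}]\cdot[M^{t'}_{E',\xi'}]=\sum_{E''}\frac{d_E\,d_{E'}}{d_{E''}\,[Z_{E''}:Y]}\sum_{\xi''}[M^{tt'}_{E'',\xi''}].
\end{equation}
Here $E''$ runs over the strongly connected components of $E\cap E'$, and $Y=Z_E\cap Z_{E'}\cap L_{E''}$. The inner sum is over the $\xi''$ that agree in degrees $Y$ with the pullback of $\xi\otimes\xi'$ along $T_{E''}\to T_E\otimes T_{E'}$, $p\mapsto p\otimes p$.
\end{enumerate}
\end{Theorem}
\begin{proof}
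(a) If $M\in\CW_V(t)$ is simple, then by Lemma \ref{lem:rank} and \eqref{eq:geo}, $E(M)$ is a $V$-cell and $M$ is a local system on it. Conversely, extend a local system on a cell $E$ by zero. If $p$ lies in $E$ and a parallel path $q$ does not, then $q$ is not $V$-geodesic, so $\ol{[q:p]}=0$. Hence \eqref{eq:geo} holds. The quadratic relations of $\tilde A(t)$ are special cases of \eqref{eq:geo}, so we obtain an object of $\CW_V(t)$. Its submodules have constant dimension along the strongly connected quiver $E$, so they are local systems.

Next, $\rho\mapsto\rho_a$ is an equivalence from local systems to finite-dimensional $T_E$-modules. To see this, take paths $u,u'\colon a\to b$ and $w\colon b\to a$ in $E$. Then $u'(wu)$ is a nonzero multiple of $u(wu')$, and $wu$ is a unit of $T_E$. So $E(a,b)\otimes_{E(a,a)}T_E$ is freely generated by any path $u$. Hence $W\mapsto\big(E(a,b)\otimes_{E(a,a)}W\big)_b$ is an inverse functor.

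If $T_E$ has a module of dimension $d>0$, then taking determinants gives $\beta_E^d=1$, so $L_E/Z_E$ is finite. In that case, the quotient of $T_E$ by a central character is a twisted group algebra of $L_E/Z_E$ with nondegenerate commutator. It is therefore a matrix algebra of size $d_E$. Schur's lemma and Lemma \ref{lem:K0} complete the proof of (a).

(b) Let $p$ be a path in $E''$ and let $q$ be parallel to it. Then $[q:p]_t$ and $[q:p]_{t'}$ lie in $V$. Their product is a unit only if both are, and then $q$ lies in $E\cap E'$, hence in $E''$. So $E''$ is a $V$-cell of $tt'$. A closed path in $E\cap E'$ stays in one component. Thus the tensor product has the same multiplicities as the direct sum of its restrictions to the $E''$.

Such a restriction corresponds to a $T_{E''}$-module $W$ of dimension $d_Ed_{E'}$. We have $Y\subseteq Z_{E''}$, and the elements with degree in $Y$ act on $W$ by $\xi\otimes\xi'$. Conjugating by homogeneous elements of $T_E\otimes T_{E'}$ shows that $W$ is isomorphic to its twists by the characters $\beta_E(g,\cdot)\beta_{E'}(g',\cdot)$ of $L_{E''}$. The common kernel of these characters is $Y$. So the finite group $L_{E''}/Y$ has order prime to the characteristic, and they exhaust its characters. They therefore permute the $[Z_{E''}:Y]$ possible $\xi''$ transitively. All these $\xi''$ occur with the same multiplicity, which is found by comparing dimensions.
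\end{proof}

\begin{Proposition}\label{prop:dense}
If $\CO$ is Zariski dense, then the $S$-cells of $t$ are the connected components of the subquiver $Q_t$ formed by all vertices and all arrows with $t_e\notin\Fm$.
\end{Proposition}
\begin{proof}
Let $p$ be a closed path in a cell. By density, some translate $p'$ of $p$ has $t_{p'}\notin\Fm$. Join their base points by a path $u$. Comparing $p^k$ with $u^*p'^ku$ shows that $t_p^k$ divides $t_u^2$ in $S$ for all $k$, so $t_p\in S^\times$. Thus the cell lies in $Q_t$. It contains every arrow $e$ of $Q_t$ that starts in it, because $e^*e$ is a geodesic parallel to a trivial path. Conversely, the components of $Q_t$ are cells by Lemma \ref{lem:ratio}(d).
\end{proof}

\subsection{The group $\scA(\Omega,\CO)$}

\begin{Theorem}\label{thm:places}
Let $\CO$ be principal. Then every simple object of $\CW(t)$ is $V$-geodesic for some place $V$. If $S$ is normal, then $\scA_S(\Omega,\CO)$ is the intersection of the rings $\scA_V(\Omega,\CO)$ over all places.
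\end{Theorem}
\begin{proof}
Let $M$ be simple and let $a$ be a vertex of $E=E(M)$. The algebra $\bigoplus_{h\in H}A(t)_h$ is spanned over its central subring $R$ by the $X_p$ with $p$ closed at $a$. These commute up to sign, so their squares are central. Let $C$ be obtained by inverting $X_p^2$ for those $p$ that lie in $E$. By Lemma \ref{lem:rank}, $M_a$ is a simple finite-dimensional $C$-module. The central subring $C_0$ therefore acts by a character $\chi$.

By Lemma \ref{lem:ratio}(a), $C_0$ is a subring of $F$. It contains $R$, and it contains $X_p^{-1}X_q=\si^a([q:p])$ for $p$ closed at $a$ in $E$ and $q$ parallel to $p$. Extend $\chi\circ\si^a$ to the residue map of a place $V$. Then such paths $p$ are $V$-geodesic and satisfy \eqref{eq:geo}. Any path $p$ in $E$ extends to a closed path $wpu$ at $a$ in $E$. Since $[q:p]=[wqu:wpu]$ and $M(u),M(w)$ are invertible, the same holds for $p$.

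The last claim holds because the intersection of all places is the integral closure of $S$.
\end{proof}

\begin{Lemma}\label{lem:exist}
Let $\CO$ be principal, and let $p$ be a closed path at $a$ all of whose powers are $V$-geodesic. Then there is a simple $M\in\CW_V(t)$ with $M_a\ne0$ and $M(p)$ invertible.
\end{Lemma}
\begin{proof}
Let $\Sigma$ be the set of $V$-geodesics parallel to powers of $p$. It is closed under composition. Let $E$ be the union of its members. We claim that every path in $E$ is a subpath of a member of $\Sigma$.

We use induction on the length. Suppose that $w_1u_1\in\Sigma$, where $u_1$ ends with the given path, and that the next arrow $e$ occurs in $w_2eu_2\in\Sigma$. Then $(w_1u_2)(w_2eu_1)$ uses the same arrows as $(w_2eu_2)(w_1u_1)\in\Sigma$. Their ratio is $\pm1$, so the former path lies in $\Sigma$. This proves the claim.

Replacing a subpath by a parallel $V$-geodesic preserves $\Sigma$. Hence $E$ is a $V$-cell. Since $\beta_E=\pm1$, Theorem \ref{thm:ring}(a) provides the module.
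\end{proof}

\begin{Example}\label{ex:fail}
Let $R=\C[x,y]$, $\Fm=(x,y)$ and $n=2$, with $\si_1(x)=x-1$, $\si_1(y)=y-1$ and $\si_2=\si_1^{-1}$. Every $f\ne0$ gives a solution $(f,\si_1(f))\in\Omega$, which we also call $f$. The vertices of $Q$ are the integers $j=a_1-a_2$, and all arrows between $j$ and $j+1$ have label $f_j=f(x+j,y+j)$.

If $f_{-1},f_0,f_1\in\Fm$, there is a simple $\tilde A(f)$-module $M_f=\C v_0\oplus\C v_1$ with
\[
X_1^+v_0=v_1,\qquad X_2^+v_1=v_0,
\]
on which all other arrows act as zero. Clearly $M_f\otimes_RM_{f'}\cong M_{ff'}$. Suppose that some place satisfies $v(f_{\pm1})>m\,v(f_0)$ for all $m$. Then this cycle $p$ of length two is a cell, so $M_f$ is an $A(f)$-module. Now take
\[
f=x(y^2-1),\qquad f'=y(x^2-1),\qquad f''=x\big((x+y)^2-4\big).
\]
Up to units of $S$, the labels at $0$ and at $\pm1$ are $(x,y)$, $(y,x)$ and $(x,x+y)$ respectively. All other labels are units. Places of rank two show that $M_g$ is an $A(g)$-module for $g=f$, $f'$, $f''$, $f'f''$ and $ff'f''$.

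But $M_f\otimes_RM_{f'}$ is not an $A(ff')$-module. Indeed, for $ff'$ the labels at $0,\pm1$ are all $xy$ up to units. Let $q$ be the path at $0$ with $X_q=(X_1^+)^2(X_2^+)^2$. Lemma \ref{lem:ratio}(d) gives $[p^2:q]\in xyS$. By \eqref{eq:basic}, $p^2$ acts as zero on every object of $\CW(ff')$, whereas it fixes $v_0\otimes v_0$.

The product cannot be repaired. Suppose that $\star$ is an associative $\Omega$-graded product on $\scA(\Omega,\CO)$ with $[M]\star[M']=[M\otimes_RM']$ whenever the latter module is an $A(tt')$-module. Every label of $ff'$ is a unit times a power of $xy$, and almost all are units. So the first argument in the proof of Proposition \ref{prop:dense} works for every place, and all cells of $ff'$ lie in $Q_{ff'}$. By Theorem \ref{thm:places} and Lemma \ref{lem:K0}, $[M_f]\star[M_{f'}]$ is then a difference of classes of geodesic modules $N$ with $X_1^+N_0=0$. By Theorem \ref{thm:tensor}(c), $M_{ff'f''}$ does not occur in $([M_f]\star[M_{f'}])\star[M_{f''}]$. This contradicts $[M_f]\star([M_{f'}]\star[M_{f''}])=[M_{ff'f''}]$.
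\end{Example}

\section{Generic setting (Principal orbits)}\label{sec:generic}

\begin{Definition}
For $i\ne j$, let $R_{ij}$ be the set of $x\in F$ that are fixed by all $\si_l$ with $l\ne i,j$, and satisfy $t_ix,\,t_jx\in R$ for some $t\in\Omega$. It is a $\si$-stable subalgebra of $F$, and we let $K_{ij}$ be its fraction field.

A nonempty set $I\subseteq\{1,\dots,n\}$ is \emph{positive} if some $h\in H_0$ has $h_i>0$ for all $i\in I$. A pair $\{i,j\}$ is \emph{active} if it is positive and neither $\si_i$ nor $\si_j$ is the identity on $K_{ij}$. Let $K_I$ be the field generated over $\K$ by the $K_{ij}$ for the active pairs contained in $I$.
\end{Definition}

The algebra $R_{ij}$ contains all $\kappa_{ij}(a)$, for all $t\in\Omega$. It also contains the invariants of $\langle\si_l\mid l\ne i,j\rangle$ in $R$. If these generate the fixed field of that group, then $K_{ij}$ is this fixed field, and no knowledge of $\Omega$ is needed to compute it.

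We make the following hypothesis.
\begin{itemize}
\item[$(*)$] \emph{At least one of the following holds: $n\le2$; or $R$ contains a nonconstant $\Z^n$-invariant; or every element of $F$ with a finite $\Z^n$-orbit is invariant.}
\end{itemize}

\begin{Theorem}\label{thm:main}
Assume $(*)$. There is a nonempty Zariski open set $U\subseteq\MaxSpec(R)$ such that, for every principal orbit $\CO$ meeting $U$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The tower has a Grothendieck ring on $\CO$.
\item For all $t\in\Omega$, every simple object of $\CW(t)$ is geodesic.
\item $\trdeg_\K K_I<|I|$ for every positive set $I$.
\end{enumerate}
In that case $\scA(\Omega,\CO)=\scA_S(\Omega,\CO)$ is the ring described in Theorem \ref{thm:ring}.
\end{Theorem}

\begin{Remark}\label{rem:dense}
A dense orbit is principal and meets $U$. It also forces invariant rational functions to be constant, and hence also those with a finite orbit. So the theorem applies to every dense orbit. If $\K$ is uncountable, then all points outside a countable union of proper closed subsets lie on principal orbits meeting $U$.
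\end{Remark}

The implication (ii)$\Rightarrow$(i) and the last sentence of the theorem follow from Lemma \ref{lem:K0} and Theorem \ref{thm:tensor}. We prove (iii)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) in the next two subsections. In both, $H=H_0$ and we choose the base point $\Fm$ in $U$. The set $U$ is defined by finitely many nonempty open conditions, imposed along the way.

\begin{Lemma}\label{lem:dich}
Assume $(*)$ and that $\trdeg K_{ij}=1$ for all active pairs. Then one of the following holds.
\begin{enumerate}
\item[{\rm (A)}] The fields $K_{ij}$ of all active pairs lie in one subfield $K\subseteq F$ of transcendence degree $1$.
\item[{\rm (B)}] For every active pair, every nonconstant element of $K_{ij}$ has an infinite orbit.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $n\le2$, there is at most one pair. A nonconstant invariant in $R$ lies in every $K_{ij}$, which gives (A). In the third case, suppose that a nonconstant $x\in K_{ij}$ has a finite orbit. Then so does every element of $K_{ij}$, being algebraic over $\K(x)$. Hence $K_{ij}$ is fixed pointwise, and the pair is not active.
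\end{proof}

\subsection{The inequalities are sufficient}

\begin{proof}[Proof of {\rm (iii)$\Rightarrow$(ii)}]
By (iii), the field of an active pair has transcendence degree $1$, so Lemma \ref{lem:dich} applies. We require that $S$ be normal.

\emph{Step 1: reduction to active pairs.} Let $M\in\CW(t)$ be simple. By Theorem \ref{thm:places} it is $V$-geodesic for a place $V$, with valuation $v$. We must show that the paths in $E=E(M)$ are $S$-geodesic, and it suffices to treat closed paths $c$. By Lemma \ref{lem:straight} there is a monotone $p$ with $[c:p]\in R$. Since $c$ is $V$-geodesic, this ratio is a unit of $V$, hence of $S$, and $p$ lies in $E$. So it suffices to prove:
\begin{equation}\label{eq:goal}
\parbox{0.8\textwidth}{if $p$ is a monotone closed path all of whose powers are $V$-geodesic, then $[q:p]\in S$ for all monotone paths $q$ parallel to $p$.}
\end{equation}

Let $h=\deg p\in H_0$, and consider the factors in Lemma \ref{lem:pairs}. If $\si_j$ fixes $\kappa=\kappa_{ij}(0)$, then $\kappa^mt_i=\si_j^{-m}(t_i)\in R$ for all $m\in\Z$. So $\kappa^{\pm1}$ are integral over $R$, and all $\kappa_{ij}(a)$ are units of $S$. The same holds if $\si_i$ fixes $\kappa$. Let $\mathcal P$ be the set of active pairs with $h_ih_j>0$. Then
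\begin{equation}\label{eq:active}
[q:p]\in S^\times\prod_{\{i,j\}\in\mathcal P}[q_{ij}:p_{ij}],\qquad[q_{ij}:p_{ij}]\in K_{ij},
\end{equation}
and likewise for the powers of $p$.

\emph{Step 2: case {\rm (A)}.} We require that $S$ contain the coordinate ring of a fixed smooth affine model of $K$. Then $S$ dominates a discrete valuation ring of $K$, which must be $V\cap K$. The product in \eqref{eq:active} lies in $V\cap K\subseteq S$, and \eqref{eq:goal} follows.

\emph{Step 3: the set $U$ in case {\rm (B)}.} For each active pair we require in the same way that $S$ dominate a discrete valuation ring $O_{ij}$ of $K_{ij}$, with valuation $\ord_{ij}$, and that $S$ contain a fixed nonconstant $x_{ij}\in K_{ij}$. On $K_{ij}$, the automorphisms $\si_i,\si_j$ generate an infinite group and satisfy a relation with positive exponents, so both have infinite order. An automorphism of infinite order of a smooth projective curve has at most two periodic points, since the curve is either $\mathbb P^1$ or an elliptic curve on which some power acts by translation. So we may require that $O_{ij}$ have an infinite orbit.

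Let $I=\{i_1,\dots,i_r\}$ be a positive set, with $r\ge3$, whose cyclically consecutive pairs are active. The elements $x_{i_1i_2},\dots,x_{i_{r-1}i_r}$ are algebraically independent, because $\si_{i_s}$ moves $x_{i_{s-1}i_s}$ along an infinite orbit and fixes the earlier ones. By (iii), $x_{i_ri_1}$ satisfies a nontrivial equation over $\K[x_{i_1i_2},\dots,x_{i_{r-1}i_r}]$. We fix one for each such sequence, and require that its leading coefficient be a unit of $S$. Since $\K$ is algebraically closed, for every prime $\Fq$ of $S$ we obtain:
\begin{equation}\label{eq:cycle}
\text{if $x_{i_1i_2},\dots,x_{i_{r-1}i_r}$ are constant modulo $\Fq$, then so is $x_{i_ri_1}$.}
\end{equation}

\emph{Step 4: lengths.} Fix $\{i,j\}\in\mathcal P$ and put $\nu(a)=h_ja_i-h_ia_j$. Choose a height one prime $P\subseteq\Fm$ of $R$ such that $PS$ contains a uniformizer of $O_{ij}$. Its valuation $v_P$ restricts on $K_{ij}$ to $\epsilon\ord_{ij}$ for some $\epsilon>0$. For $i$-edges and $j$-edges put
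\[
\ell_{ij}(e)=v_P(t_e)/(2\epsilon)\ge0.
\]
The stabilizer of $O_{ij}$ in $\Z^n$ has infinite index and contains $h$ and all $\Be_l$ with $l\ne i,j$. So it lies in $\ker\nu$, and hence so does the stabilizer of $P$. Only finitely many translates of $P$ contain $t_it_j$. Therefore $\ell_{ij}$ is bounded and vanishes outside a strip on which $|\nu|$ is bounded.

For the $i$-edge $e$ at $a$ we have $t_{e+m\Be_j}/t_e=\prod_{s=0}^{m-1}\kappa_{ij}(a+s\Be_j)$. Taking $m$ large shows that $\ell_{ij}(e)$ depends only on $a_i,a_j$. The same holds for $j$-edges. Let $\ell_{ij}(q)$ be the sum of $\ell_{ij}$ over the $i$-steps and $j$-steps of $q$. By Lemma \ref{lem:ratio}(d), for $q$ monotone and parallel to $p^k$,
\begin{equation}\label{eq:length}
\ord_{ij}[q_{ij}:(p^k)_{ij}]=\ell_{ij}(q)-k\,\ell_{ij}(p).
\end{equation}
So \eqref{eq:goal} will follow once we show that $\ell_{ij}(p)=0$ for all pairs in $\mathcal P$.

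\emph{Step 5: leaving the strips.} On $K_{ij}$ we have $v=\gamma_{ij}\ord_{ij}$, with $\gamma_{ij}>0$ in the value group of $v$. Suppose that $\ell_{i_0j_0}(p)>0$ for a pair in $\mathcal P$, and put $\gamma=\gamma_{i_0j_0}$. The set
\[
\Fq=\{s\in S\mid v(s)>m\gamma\text{ for all }m\}
\]
is a prime ideal. Call a pair in $\mathcal P$ \emph{thick} if $\gamma_{ij}>m\gamma$ for all $m$. Equivalently, $x_{ij}$ is constant modulo $\Fq$. The thick pairs form a graph on $\{1,\dots,n\}$, whose components we call clusters. Along a chain of pairs in $\mathcal P$ the sign of $h_i$ is constant, so the indices in the chain form a positive set. By \eqref{eq:cycle}, every pair of $\mathcal P$ inside a cluster is thick. In particular, $i_0$ and $j_0$ lie in different clusters.

Let $q_k$ be obtained from $p^k$ by performing the steps one cluster after another, keeping their order within each cluster. For a pair inside a cluster we have $(q_k)_{ij}=(p^k)_{ij}$. For any other pair in $\mathcal P$, the path $(q_k)_{ij}$ consists of two straight segments. Each of them meets the strip in a bounded number of edges, so $\ell_{ij}(q_k)$ is bounded independently of $k$. Also, $\gamma_{ij}$ is at most a multiple of $\gamma$ for such a pair. By \eqref{eq:active} and \eqref{eq:length}, there is a constant $C$ with
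\[
v([q_k:p^k])\le\big(C-k\,\ell_{i_0j_0}(p)\big)\gamma.
\]
This is negative for large $k$, although $p^k$ is $V$-geodesic. The contradiction completes the proof.
\end{proof}

\subsection{The inequalities are necessary}

We build solutions of \eqref{eq:cons} from vertex configurations, following \cite{HR16,H18,HR20}. Let $x\in R_{ij}$ be nonconstant, with stabilizer $\Lambda$ in $\Z^2=\Z\Be_i+\Z\Be_j$. A \emph{configuration} for $x$ is a pair $\omega=(\omega_i,\omega_j)$ of finitely supported functions $\Z^2/\Lambda\to\Z_{\ge0}$ that satisfies the ice rule
\[
\omega_i(a+\Be_j)+\omega_j(a+\Be_i)=\omega_i(a)+\omega_j(a).
\]
The rule holds for constant functions. For any function $\psi$ on $\Z^2$, it also holds for the pair
\[
\partial\psi(a)=\big(\psi(a+\Be_i)-\psi(a),\ \psi(a)-\psi(a+\Be_j)\big).
\]
We put $\omega_l=0$ for $l\ne i,j$, and $\omega(e)=\omega_l(a_i,a_j)$ for an edge $e=\{a,a+\Be_l\}$ of $\Z^n$.

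\begin{Lemma}\label{lem:config}
Fix $x$, $\omega$ and a finite set $\mathcal F$ of edges. For all $\Fm$ in a nonempty open set, we have $x\in S$ and there is $t(x,\omega)\in\Omega$ whose labels are $(x-\bar x)^{\omega(e)}u_e$, where $u_e\in R$ for all $e$ and $u_e\notin\Fm$ for $e\in\mathcal F+H_0$.
\end{Lemma}
\begin{proof}
Choose $t^0\in\Omega$ with $t^0_ix,\,t^0_jx\in R$, and put $y=x-\bar x$. Define
\[
t(x,\omega)_l=\prod_g\si^g\big((t^0_l)^{\omega_i(g)+\omega_j(g)}\,y^{\omega_l(g)}\big),
\]
where $g$ runs over fixed representatives of $\Z^2/\Lambda$. Each factor lies in $R$. The translates of $t^0$ satisfy \eqref{eq:cons}. So does the tuple formed by the powers of $y$, by the ice rule and because $\si_l(y)=y$ for $l\ne i,j$. The element $u_e$ is a product of translates of $t^0_l$ and of elements $\si^g(x)-\bar x$ with $\si^g(x)\ne x$. For $e\in\mathcal F$ these factors are units of $S$, provided that finitely many translates of the $t^0_l$, and finitely many nonzero functions $\si^g(x)-x$, are defined and nonzero at $\Fm$.
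\end{proof}

If $x_1,\dots,x_r\in F$ are algebraically independent, then by generic flatness $S$ is flat over $\K[x_1,\dots,x_r]$ for all $\Fm$ in a nonempty open set. The elements $y_s=x_s-\bar x_s$ then form a regular sequence in $S$, in any order. We impose this condition in the next two proofs.

\begin{Proposition}\label{prop:infinite}
Let $\{i_1,\dots,i_r\}$ be a positive set of size $r\ge2$, and put $i_{r+1}=i_1$. Suppose that there are algebraically independent elements $x_s\in R_{i_si_{s+1}}$, for $1\le s\le r$, each with an infinite orbit. Then {\rm (i)} fails on all principal orbits meeting a certain nonempty open set.
\end{Proposition}
\begin{proof}
Choose $h\in H_0$ with all $h_{i_s}>0$. Put $N=\prod_sh_{i_s}$ and
\[
\nu_s(a)=N\big(a_{i_s}/h_{i_s}-a_{i_{s+1}}/h_{i_{s+1}}\big),\qquad\text{so that}\quad\nu_s(h)=0,\quad\textstyle\sum_s\nu_s=0.
\]
The stabilizer of $x_s$ in $\Z\Be_{i_s}+\Z\Be_{i_{s+1}}$ has infinite index and contains $(h_{i_s},h_{i_{s+1}})$. So it is a subgroup of finite index in the kernel of $\nu_s$ on this plane. Hence $\partial(\phi\circ\nu_s)$ is a configuration for $x_s$, for every bounded nondecreasing $\phi\colon\Z\to\Z$.

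Let $p$ be a monotone path from $0$ to $h$, and choose an integer $b$ with $|\nu_s|\le b$ along $p$ for all $s$. We use two configurations for each $x_s$. The first, $\lambda_s$, comes from the function $\phi$ equal to $0$ on $[-b,b]$ and to $\pm1$ beyond. The second, $\mu_s$, comes from $\phi(z)=\max(-rb,\min(z,rb))$. Choose also a path $u$ from $0$ to a point $g$ with $|\nu_s(g)|>(r+1)b$ for all $s$, and put $p'=p+g$. Apply Lemma \ref{lem:config} with the edges of $p$, $p'$ and $u$ as $\mathcal F$, and put
\[
t^{(s)}=t(x_s,\mu_s)\prod_{s'\ne s}t(x_{s'},\lambda_{s'}).
\]
All $\lambda_{s'}$ vanish along $p$. On the strip $|\nu_s|\le rb$, the configuration $\mu_s$ equals $N/h_l$ on $l$-edges, for $l=i_s,i_{s+1}$. So $t^{(s)}_p\in y_s^{2N}S^\times$.

Let $\Fq$ be a prime of $S$ minimal over the $y_{s'}$ with $s'\ne s$. Then $y_s\notin\Fq$. Extend the homomorphism $S+\Fq S_\Fq\to S/\Fq\to\K$ to the residue map of a place $V_s$. We claim that $p^k$ is $V_s$-geodesic for $t^{(s)}$. Let $q$ be parallel to $p^k$. If $q$ leaves a strip $|\nu_{s'}|\le b$ with $s'\ne s$, then $t^{(s)}_q\in\Fq$. Otherwise $|\nu_s|\le(r-1)b$ along $q$, so $y_s^{2Nk}$ divides $t^{(s)}_q$ in $S$. In both cases $[q:p^k]^2\in V_s$, which proves the claim. Lemma \ref{lem:exist} gives a simple $M_s\in\CW(t^{(s)})$ such that $p$ acts invertibly on $(M_s)_0\ne0$.

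Suppose that (i) holds, and put $t=\prod_st^{(s)}$. Tensor the $M_s$ together one at a time, passing at each stage to a simple subquotient that is nonzero at the vertex $0$. We obtain a simple $L\in\CW(t)$ such that $p$ acts invertibly on $L_0\neq0$. By Theorem \ref{thm:places}, all $p^k$ are then $V$-geodesic for $t$, for some place $V$.

However, all $\lambda_s$ and $\mu_s$ vanish along $p'$. Up to units, $q=u^*p'^ku$ therefore has $t_q=t_u^2$, a monomial in the $y_s$ that does not depend on $k$, while $t_{p^k}=(y_1\cdots y_r)^{2Nk}$. For large $k$ we get $[p^k:q]^2\in\Fm S$, so $[q:p^k]\notin V$. This is a contradiction.
\end{proof}

\begin{Proposition}\label{prop:finite}
Let $\{i,j\}$ be an active pair with $\trdeg K_{ij}\ge2$, such that all elements of $R_{ij}$ have finite orbits. Then {\rm (i)} fails on all principal orbits meeting a certain nonempty open set.
\end{Proposition}
\begin{proof}
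A vector space is not a union of two proper subspaces, so some $x\in R_{ij}$ is fixed by neither $\si_i$ nor $\si_j$. Since $R_{ij}$ is integral over its invariants, there is an invariant $w\in R_{ij}$ algebraically independent of $x$. Then $x$ and $x'=x+w$ are algebraically independent. They have the same stabilizer $\Lambda\subseteq\Z^2$, which has finite index and contains neither $\Be_i$ nor $\Be_j$. Let $\psi$ be the indicator function of $\Lambda$. Then $\omega^\pm=(1,1)\pm\partial\psi$ are configurations for both elements.

Choose $h\in H_0$ with $h_i,h_j>0$. Let $p$ be a monotone path from $0$ to $h$ whose first two steps are $\Be_i,\Be_j$, and let $q$ be obtained by exchanging these two steps. Apply Lemma \ref{lem:config} with the edges of $p$ and $q$, and put
\[
t=t(x,\omega^+)\,t(x',\omega^-),\qquad t'=t(x,\omega^-)\,t(x',\omega^+).
\]
Write $y=x-\bar x$ and $y'=x'-\bar x'$. We have $[q:p]=\kappa_{ij}(0)$, and $m=\omega^+_i(\Be_j)-\omega^+_i(0)=1+\psi(\Be_i+\Be_j)$ is $1$ or $2$. Hence
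\[
[q:p]_t=(y/y')^mu,\qquad[q:p]_{t'}=(y'/y)^mu',\qquad[q:p]_{tt'}=uu',
\]
with $u,u'\in S^\times$.

As $y',y$ is a regular sequence, $S[y/y']\cong S[Z]/(y'Z-y)$. So for each $\zeta\in\K^\times$ there is a place $V_\zeta$ in which $y/y'$ has residue $\zeta$. For both $t$ and $t'$, every $i$-edge and every $j$-edge has length at least $2v(y)$ at this place. Along $p$ equality holds, and the other edges of $p$ have length $0$. So all powers of $p$ are $V_\zeta$-geodesic.

Choose $\zeta$ with $\zeta^2\ne1$. Take $M\in\CW_{V_\zeta}(t)$ and $M'\in\CW_{V_1}(t')$ as in Lemma \ref{lem:exist}. Let $L$ be a simple subquotient of $M\otimes_RM'$ with $L_0\ne0$. Then $L(p)$ is invertible and $L(q)=\zeta^m\,\ol{uu'}\,L(p)$. By \eqref{eq:basic}, $L$ is not an $A(tt')$-module.
\end{proof}

\begin{proof}[Proof of {\rm (i)$\Rightarrow$(iii)}]
Assume that (iii) fails for a positive set $I$. Suppose first that some active pair has $\trdeg K_{ij}\ge2$. If all orbits in $R_{ij}$ are finite, apply Proposition \ref{prop:finite}. Otherwise take $x_1\in R_{ij}$ with an infinite orbit, and $x_2\in R_{ij}$ algebraically independent of $x_1$. After replacing $x_2$ by $x_1+x_2$ if its orbit is finite, apply Proposition \ref{prop:infinite} with $r=2$.

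In the remaining case Lemma \ref{lem:dich} applies. Since $\trdeg K_I\ge|I|\ge2$, case (B) holds. Choose a nonconstant $x_{ij}\in R_{ij}$ for each active pair in $I$. Some $|I|$ of these elements are algebraically independent. The corresponding pairs form a graph with $|I|$ vertices and $|I|$ edges, which contains a cycle. Apply Proposition \ref{prop:infinite} to this cycle.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. For $n=2$ we have $K_{12}=F$, which gives the following.

\begin{Corollary}
Let $n=2$, and let $\CO$ be a principal orbit meeting $U$. The tower fails to have a Grothendieck ring on $\CO$ if and only if $\dim R\ge2$, neither $\si_1$ nor $\si_2$ is the identity, and $\si_1^a\si_2^b=1$ for some $a,b>0$.
\end{Corollary}

\section{Homogeneous setting (Shifts)}\label{sec:shifts}

Let $G=\mathbb G_a^d\times\mathbb G_m^{d'}$ and $R=\K[G]$, and let $\si_i$ be the translation by $\alpha_i\in G$. Let $G_{ij}$ be the Zariski closure of the subgroup generated by the $\alpha_l$ with $l\ne i,j$.

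\begin{Corollary}\label{cor:group}
In this setting the equivalences of Theorem \ref{thm:main} hold on every orbit, and $K_{ij}=\K(G/G_{ij})$.
\end{Corollary}
\begin{proof}
Quotients of $G$ by closed subgroups are affine, which gives the formula for $K_{ij}$. For the same reason, either $R$ has a nonconstant invariant or the orbits are dense, so $(*)$ holds. All orbits are principal. Translations of $G$ commute with $\si$, so they permute $\Omega$ and preserve conditions (i) and (ii). Any orbit can be translated to one that meets $U$.
\end{proof}

\begin{Example}
Let $R=\C[x^{\pm1},y^{\pm1},z^{\pm1}]$ and $n=3$, and let $\si^a$ multiply $x,y,z$ by $2^{a_1-a_2}$, $3^{a_2-a_3}$, $5^{a_3-a_1}$ respectively. Then $H_0=\Z(1,1,1)$, and $K_{12}=\C(x)$, $K_{23}=\C(y)$, $K_{13}=\C(z)$. Condition (iii) holds for all pairs but fails for $I=\{1,2,3\}$. So it is not enough to test pairs, even when the orbits are dense.
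\end{Example}

We finish with the TGWAs over polynomial rings that were classified in \cite{HR20}.

\begin{Theorem}\label{thm:poly}
Let $R=\C[z_1,\dots,z_d]$, let $\si_i$ be the shift by $\alpha_i\in\C^d$ for $1\le i\le n$, and let $\CO$ be any orbit.
\begin{enumerate}[{\rm (a)}]
\item The tower fails to have a Grothendieck ring on $\CO$ if and only if the $\alpha_l$ do not span $\C^d$ and there are an integer relation $\sum_lh_l\alpha_l=0$ and indices $i\ne j$ with $h_ih_j>0$ and $\alpha_i\notin\sum_{l\ne i,j}\C\alpha_l$. In all other cases the ring is given by Theorem \ref{thm:ring}, with $V=S$ and all $d_E=1$.
\item Suppose that the $\alpha_l$ span $\C^d$. Then the simple objects $M^t_{D,\xi}$ of $\CW(t)$ can be indexed by the connected components $D$ of $Q_t$ and the characters $\xi\in\Hom(L_D,\C^\times)$, in such a way that
\[
M^t_{D,\xi}\otimes_RM^{t'}_{D',\xi'}\cong\bigoplus_{D''}M^{tt'}_{D'',\,\xi\xi'|_{L_{D''}}},
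\]
where $D''$ runs over the components of $D\cap D'$. With this multiplication,
\[
\scA(\Omega,\CO)\cong\bigoplus_{t\in\Omega}\ \prod_{D\in\pi_0(Q_t)}\Z\big[\Hom(L_D,\C^\times)\big].
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Here $G_{ij}=\sum_{l\ne i,j}\C\alpha_l$, so the stated condition on $h,i,j$ says that there is an active pair. If there is none, (iii) is trivial. If there is one and the $\alpha_l$ do not span, then $G_{ij}$ has codimension at least $2$, and (iii) fails. Suppose that the $\alpha_l$ span, and let $I$ be positive. Then $K_I$ consists of functions on $\C^d/\sum_{l\notin I}\C\alpha_l$. This space is spanned by the $\alpha_i$ with $i\in I$, and these satisfy a nontrivial relation in it. So (iii) holds.

The leading coefficient for a monomial order gives a shift-invariant homomorphism $F^\times\to\C^\times$. For closed paths $p,q$ it sends $[pq:qp]$ to $1$, by the count of edges in Lemma \ref{lem:straight}. So $[pq:qp]=1$ by Lemma \ref{lem:comm}. Hence every $T_E$ is commutative.

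(b) The orbit is dense, so the cells are given by Proposition \ref{prop:dense}. It remains to choose base points for the characters $\xi$ that are compatible with products. Fix closed paths at $0$ whose degrees form a basis of $H$, and a path $o_a$ from $0$ to each vertex $a$ of $Q$. For a path $p\colon a\to b$, choose products $w,w'$ of the fixed closed paths such that $p\,o_aw$ is parallel to $o_bw'$. Put
\[
f_t(p)=[p\,o_aw:o_bw']_t.
\]
Reordering closed paths does not change ratios, so this is independent of $w,w'$. By Lemma \ref{lem:ratio}, $f_t(p)$ is multiplicative in $p$ and in $t$, and $f_t(q)=[q:p]f_t(p)$ for parallel paths.

Since $\C^\times$ is divisible, the residue map on $S^\times$ extends to a homomorphism $\theta\colon F^\times\to\C^\times$, and each $\xi\in\Hom(L_D,\C^\times)$ extends to $\Z^n$. Then $p\mapsto\theta(f_t(p))\,\xi(\deg p)$ is a local system of rank one on $D$. As $\xi$ varies, these give each character of $T_D$ exactly once. They multiply as stated, and no arrow of $D\cap D'$ joins different components.
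\end{proof}

\begin{Remark}
For $d=1$ and $n\le2$, part (b) gives the multiplication rules for simple modules on the line and on the cylinder from \cite[\S4.1, \S5.1]{HR}, up to the normalization of $\xi$. For all $d$ and $n$ it shows that, for any factorization $t=t^{(1)}\cdots t^{(r)}$ in $\Omega$, every simple object of $\CW(t)$ is a direct summand of a tensor product of simple $A(t^{(s)})$-modules.
\end{Remark}

\begin{thebibliography}{HR22}

\bibitem[AM]{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[Bav]{Bav} V.~V. Bavula, \emph{Generalized Weyl algebras and their representations}, Algebra i Analiz 4 (1992), 75--97.

\bibitem[DGO]{DGO} Yu.~A. Drozd, B.~L. Guzner and S.~A. Ovsienko, \emph{Weight modules over generalized Weyl algebras}, J. Algebra 184 (1996), 491--504.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

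\bibitem[FH]{FH} V.~Futorny and J.~T. Hartwig, \emph{On the consistency of twisted generalized Weyl algebras}, Proc. Amer. Math. Soc. 140 (2012), 3349--3363.

\bibitem[H06]{H06} J.~T. Hartwig, \emph{Locally finite simple weight modules over twisted generalized Weyl algebras}, J. Algebra 303 (2006), 42--76.

\bibitem[H18]{H18} J.~T. Hartwig, \emph{Noncommutative fiber products and lattice models}, arXiv:1612.08125.

\bibitem[HR16]{HR16} J.~T. Hartwig and D.~Rosso, \emph{Cylindrical Dyck paths and the Mazorchuk--Turowska equation}, J. Algebraic Combin. 44 (2016).

\bibitem[HR20]{HR20} J.~T. Hartwig and D.~Rosso, \emph{Classification of twisted generalized Weyl algebras over polynomial rings}, arXiv:1903.12105.

\bibitem[HR]{HR} J.~T. Hartwig and D.~Rosso, \emph{Grothendieck rings of towers of twisted generalized Weyl algebras}, arXiv:2003.00957. Statements are cited from the arXiv version.

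\bibitem[HR22]{HR22} J.~T. Hartwig and D.~Rosso, \emph{Grothendieck rings of towers of generalized Weyl algebras in the finite orbit case}, arXiv:2212.07541.

\bibitem[MPT]{MPT} V.~Mazorchuk, M.~Ponomarenko and L.~Turowska, \emph{Some associative algebras related to $U(\mathfrak g)$ and twisted generalized Weyl algebras}, Math. Scand. 92 (2003).

\bibitem[MT]{MT} V.~Mazorchuk and L.~Turowska, \emph{Simple weight modules over twisted generalized Weyl algebras}, Comm. Algebra 27 (1999), 2613--2625.

\end{thebibliography}

\end{document}
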